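\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Joint fluctuations in active single files]{Nonequilibrium joint fluctuations for tagged particle, current and collision time in active single-file systems}
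\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many hard-core particles on the line, each driven by thermal noise and by its own persistent velocity. This includes run-and-tumble, active Brownian and active Ornstein--Uhlenbeck particles, at any activity and any density. Detailed balance fails, no invariant measure is known explicitly, and the hydrodynamic equation is nonlinear. We prove a joint nonequilibrium functional central limit theorem for tagged particles, currents and collision local times. The covariances depend only on the free diffusivity and on the derivative of the pressure, which gives Kollmann's single-file formula for active particles. The proof rests on a backward random walk representation of the dynamics, a large-scale regularity estimate, and the differentiability of the pressure at every density.
\end{abstract}

\maketitle
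\tableofcontents

\section{Introduction}

Single-file systems, in which particles on a line cannot overtake one another, are a basic example of anomalous transport. A tagged particle travels a distance of order $t^{1/4}$ in time $t$. The best understood case is the symmetric simple exclusion process (SSEP) on $\Z$, where two observables have received particular attention: the current, which is essentially equivalent to the tagged particle, and the occupation time. We begin with the history of the subject, and leave precise statements to Section~\ref{s2}.

In 1965, Harris \cite{Harris} proved the $t^{1/4}$ law for colliding Brownian motions, and in 1983 Arratia \cite{Arratia} proved it for the SSEP. In equilibrium, the occupation time of the SSEP converges to a fractional Brownian motion (fBM) of index $3/4$ \cite{Seth}, and the current to an fBM of index $1/4$ \cite{PS}.

In 2006, Jara and Landim \cite{JL} found the finite-dimensional limits of the current and of the tagged particle out of equilibrium. In 2023, Erhard, Franco and Xu \cite{EFX} proved tightness and obtained the joint limit of current and occupation time. Both works use the closed linear equations satisfied by the correlation functions of the SSEP.

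For nonlinear models, nonequilibrium fluctuations of the density field were obtained by Chang and Yau \cite{CY}, by Jara and Menezes \cite{JM} and, in 2026, by Landim and Sethuraman \cite{LS}. Additive functionals in equilibrium are treated in \cite{GJ,GYZ}. All these works compare the dynamics with explicit reference measures.

The picture is expected to be much more general. In 2003, Kollmann \cite{Koll} derived a formula for the variance of the tagged particle in a general reversible single file. Theoretical arguments and simulations \cite{BJC,ABRM} indicate that the $t^{1/4}$ law and a version of this formula also hold for \emph{active} particles, which propel themselves with a persistent random velocity. Here the methods above have no reference measure to start from, and even the steady state of finitely many jamming particles is a subject of current work \cite{HGM}. The known exact hydrodynamic descriptions of active lattice gases \cite{Erig,KEBT} require the activity to vanish with the scaling parameter.

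In this work we prove the nonequilibrium joint central limit theorem for hard-core active particles at fixed activity, with no smallness assumption. To our knowledge, it is the first central limit theorem for a tagged particle in this model, for any initial state. There are three main tools.

First, we represent the linearized dynamics by a random walk that runs backwards in time and jumps at collisions. This walk is a martingale for every realization of the noise, and it preserves convexity. Together with a Poincar\'e inequality for the noise, it reduces the central limit theorem to estimates on a random kernel.

Second, we prove that the system is close to a constant density and pressure on every scale above a random one, whose moments are bounded uniformly in time. This takes the place of the correlation estimates of \cite{EFX}.

Third, we prove that the pressure is differentiable at every density. Its derivative is the diffusion coefficient of the backward walk.

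Several ideas come from elsewhere. Combining a random walk representation with a Poincar\'e inequality goes back to the theory of gradient fields \cite{NS,GOS}, and a walk representation for reflected equations appears in \cite{DZ}. Our regularity argument follows the schemes of \cite{Savin,AS}. For divergence form equations, \cite{AFK} shows that linearization commutes with homogenization. The three-walk proof of convexity is due to Hobson \cite{Hobson}.

We use the thermal noise in an essential way, although it may be arbitrarily weak. Purely athermal particles and lattice models are not covered.

In Section~\ref{s2} we state the results. Section~\ref{s3} introduces the backward walk and Section~\ref{s4} proves large-scale regularity. Section~\ref{s5} deals with the pressure and the hydrodynamic limit, Section~\ref{s6} with the kernel estimates, and Section~\ref{s7} with the fluctuations.

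\section{Statements}\label{s2}

\subsection{Definitions and previous results}
Fix $\theta>0$. Particle $i\in\Z$ is driven by
\[
Z_i(t)=\sqrt{2\theta}\,B_i(t)+\int_0^t v_i(s)\,\dd s .
\]
The $B_i$ are standard Brownian motions, the $v_i$ are copies of a centred stationary process $v$, and all these processes are independent. We assume one of the following.
\begin{itemize}
\item[(M)] $v(t)=b(a(t))$, where $b$ is bounded and $a$ is a stationary c\`adl\`ag Markov process on a Polish space. At some time, the transition kernel of $a$ has a density with respect to its invariant law that is bounded above and away from zero.
\item[(OU)] $v$ is a stationary Ornstein--Uhlenbeck process.
\end{itemize}
Case (M) includes run-and-tumble particles, where $a$ is a finite irreducible chain, and active Brownian particles, where $a$ is a Brownian motion on the circle. A free particle has asymptotic variance
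\[
\sigma^2=2\theta+2\int_0^\infty\E[v(0)v(t)]\,\dd t\;\ge\;2\theta .
\]

The positions $x_i$ and the gaps $g_i=x_{i+1}-x_i$ obey
\begin{equation}\label{model}
x_i(t)=x_i(0)+Z_i(t)+\Lambda_{i-1}(t)-\Lambda_i(t),\qquad g_i\ge0,\qquad \int g_i\,\dd\Lambda_i=0 .
\end{equation}
The \emph{collision local time} $\Lambda_i$ is continuous, nondecreasing and starts at zero. It is the time integral of the contact force between particles $i$ and $i+1$. Each particle keeps its own noise after a collision, so \eqref{model} is not a relabelling of independent particles. Rods of positive length reduce to \eqref{model} by a shift.

Fix $0<u_-\le u_+<\infty$. An initial configuration is \emph{admissible} if all its gaps lie in $[u_-,u_+]$. The system is then defined as the limit of finite systems, see Section~\ref{s31}. The \emph{flat solution} $(x^u,g^u,\Lambda^u)$ is the one with $x_i^u(0)=ui$.

In terms of the gaps, the displacement of a particle is a current, and $\Lambda_i$ plays the role of the occupation time of an empty site. The result that we want to carry over to \eqref{model} is the following.

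\begin{theorem}[\cite{EFX}]
Start the SSEP on $\Z$ from a slowly varying Bernoulli measure, whose profile is $C^2$ with bounded derivatives and stays away from $0$ and $1$. At time $n^2t$, divide the centred currents by $n^{1/2}$ and the centred occupation times by $n^{3/2}$. At finitely many macroscopic points, these processes converge jointly to a Gaussian process.
\end{theorem}

\subsection{New results}
Let $x^n(0)$ be deterministic admissible configurations with
\begin{equation}\label{profile}
n^{-1}x^n_{\lfloor ny\rfloor}(0)\longrightarrow\chi_0(y),\qquad y\in\R .
\end{equation}
The gap profile $u_0=\chi_0'$ can be any measurable function with values in $[u_-,u_+]$, for instance a step. Functions of the label $i$ are extended to $\R$ by linear interpolation. Our first result identifies the coefficients of the limit.

\begin{theorem}[Pressure and hydrodynamics]\label{tP}
For every $u>0$, the limit $P(u)=\lim_{t\to\infty}\Lambda_0^u(t)/t$ exists almost surely and is deterministic. The function $P$ is positive, convex and continuously differentiable, and $D:=-P'>0$.

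Under \eqref{profile}, almost surely $n^{-1}x^n_{ny}(n^2t)\to\chi(t,y)=\partial_y\mathsf h(t,y)$ locally uniformly. Here $\mathsf h$ is the unique continuous solution, classical for $t>0$, of
\begin{equation}\label{pde}
\partial_t\mathsf h=-P(\partial_y^2\mathsf h),\qquad \mathsf h(0,y)=\int_0^y\chi_0,\qquad u_-\le\partial_y^2\mathsf h\le u_+ .
\end{equation}
\end{theorem}

Write $u(t,y)=\partial_y\chi(t,y)$. Let $\pp(t,y;s,z)$ be the fundamental solution of $\partial_tf=\partial_y\big(D(u(t,y))\partial_yf\big)$, and let
\[
\qq(t,y;s,z)=\one\{z\le y\}-\int_{-\infty}^y\pp(t,y';s,z)\,\dd y' .
\]
The fluctuation fields are
\[
Y^n(t,y)=\frac{x^n_{ny}(n^2t)-\E x^n_{ny}(n^2t)}{n^{1/2}},\qquad
\Gamma^n(t,y)=\frac{\Lambda^n_{ny}(n^2t)-\E\Lambda^n_{ny}(n^2t)}{n^{3/2}} .
\]
The main result is the following.

\begin{theorem}[Joint fluctuations]\label{tmain}
Under \eqref{profile}, $(Y^n,\Gamma^n)$ converges in distribution in $C([0,\infty)\times\R;\R^2)$ to
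\[
Y(t,y)=\sigma\int_0^t\!\!\int_\R\pp(t,y;s,z)\,\mathcal W(\dd s,\dd z),\qquad
\Gamma(t,y)=\sigma\int_0^t\!\!\int_\R\qq(t,y;s,z)\,\mathcal W(\dd s,\dd z),
\]
where $\mathcal W$ is a space-time white noise. All moments of the finite-dimensional marginals converge.
\end{theorem}

Thus $Y$ solves $\partial_tY=\partial_y(D(u)\partial_yY)+\sigma\dot{\mathcal W}$. Initial fluctuations are transported by the same equation.

\begin{theorem}[Random initial data]\label{trandom}
Let $\tilde x^n(0)$ be random admissible configurations, independent of the noise. Assume that $\zeta^n(y)=n^{-1/2}(\tilde x^n_{ny}(0)-x^n_{ny}(0))$ converges in distribution in $C(\R)$ to $\zeta$, and that $\sup_y|\zeta^n(y)|(1+|y|)^{-3/4}$ is tight. Then the fields of $\tilde x^n$, centred by the means of $x^n$ and $\Lambda^n$, converge in the same sense to
\[
Y(t,y)+\int\pp(t,y;0,z)\zeta(z)\,\dd z,\qquad \Gamma(t,y)+\int\qq(t,y;0,z)\zeta(z)\,\dd z ,
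\]
with $\zeta$ independent of $\mathcal W$.
\end{theorem}

For $a\in\R$, let $J^n_a(t)$ be the net number of particles that cross the point $na$ from left to right up to time $n^2t$. Define $y_a(t)$ by $\chi(t,y_a(t))=a$.

\begin{corollary}[Current]\label{ccurrent}
In the setting of Theorem~\ref{tmain}, and jointly with the convergence stated there, $n^{-1/2}(J_a^n(t)-\E J_a^n(t))$ converges in distribution, locally uniformly in $t$, to $Y(t,y_a(t))/u(t,y_a(t))$.
\end{corollary}

\begin{corollary}[Kollmann's formula]\label{ckoll}
Let $x_0(0)=0$ and let the initial gaps be i.i.d.\ in $[u_-,u_+]$, with mean $u$ and variance $c\ge0$. Write $D=D(u)$. Then $n^{-1/2}x_0(n^2t)$ converges in $C([0,\infty))$ to the centred Gaussian process with covariance
\begin{equation}\label{cov}
\frac{\sigma^2}{\sqrt{4\pi D}}\Big(\sqrt{t+t'}-\sqrt{|t-t'|}\Big)+c\sqrt{\frac D\pi}\Big(\sqrt t+\sqrt{t'}-\sqrt{t+t'}\Big).
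\end{equation}
For $c=0$ one has $\E x_0(t)^2\sim\sigma^2\sqrt{t/(2\pi D)}$. For $c=\sigma^2/(2D)$, the tagged particle and $n^{-3/2}(\Lambda_0(n^2t)-\E\Lambda_0^u(n^2t))$ converge jointly to independent fBMs of indices $1/4$ and $3/4$, with variances
\[
\sigma^2\sqrt{\frac t{\pi D}}\qquad\text{and}\qquad\frac23\,\sigma^2\sqrt{\frac D\pi}\;t^{3/2}.
\]
\end{corollary}

\begin{remark}\rm
The value $c=\sigma^2/(2D)$ makes the limiting gap field stationary. For any $c$, the increments of the process \eqref{cov} after a long time converge to the same fBM. For $v=0$ one has $P(u)=\theta/u$, and the variance $2u\sqrt{\theta t/\pi}$ of Harris is recovered.
\end{remark}

Below, $\Delta$ is the discrete Laplacian, $\nabla f(i)=f(i)-f(i-1)$, and $\|\cdot\|_p$ is the $L^p$ norm with respect to the noise. Constants in $\lesssim$ may depend on $p$, on the law of $Z_0$ and on a compact range of gaps. We omit integer parts of lengths.

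\section{The backward walk}\label{s3}

\subsection{Construction}\label{s31}
Let $\Lambda^{(N)}$ solve \eqref{model} with the constraint imposed only at the bonds $|i|<N$, and with $\Lambda_i^{(N)}=0$ at the others. The gaps solve a Skorokhod problem in an orthant, which is well posed \cite{HR}. We use the comparison theorem for such problems \cite{KW,Sar}: if one input exceeds another by a nonnegative nondecreasing function, then its gaps are larger and its local times have smaller increments.

\begin{lemma}\label{lvirial}
If all initial gaps are at least $u$, then $\E\Lambda_i^{(N)}(t)\le Ct/u$, where $C$ depends only on the law of $Z_0$.
\end{lemma}

\begin{proof}
By comparison, it suffices to treat $M>2N$ particles on a ring of length $uM$, with initial gaps $u$. This is a process in a convex polyhedron with normal reflection \cite{Tanaka}. Put $y_i=x_i-ui$. Summation by parts gives $\sum_iy_i(\dd\Lambda_{i-1}-\dd\Lambda_i)=-u\sum_i\dd\Lambda_i$. By It\^o's formula and rotation invariance,
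\[
0\le\E y_0(t)^2=2\theta t+2\int_0^t\E[y_0(s)v_0(s)]\,\dd s-2u\,\E\Lambda_0(t).
\]

For each $s$ there is a copy $v'$ of $v_0$, independent of $v_0(s)$, with $\E[|v_0(s)|\int_0^s|v_0-v'|]\le C$. In case (M), couple the time-reversed processes using Doeblin's condition. In case (OU), resample $v_0(s)$ and keep the regression residual. Let $y'$ be the solution with $v_0$ replaced by $v'$. Normal reflection does not increase Euclidean distances, so $|y_0(s)-y_0'(s)|\le\int_0^s|v_0-v'|$. Since $\E[y_0'(s)v_0(s)]=0$, we get $\E[y_0(s)v_0(s)]\le C$.
\end{proof}

By comparison, $\Lambda^{(N+1)}-\Lambda^{(N)}$ is nondecreasing in time. Hence $\Lambda^{(N)}$ converges almost surely, locally uniformly in time, and the limit solves \eqref{model}. For two initial conditions and the same noise,
\begin{equation}\label{mono}
g(0)\le g'(0)\quad\Longrightarrow\quad g(t)\le g'(t)\ \text{ for all }t,\quad\text{and }\Lambda-\Lambda'\text{ is nondecreasing}.
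\end{equation}
The law of $(g^u_i,\Lambda_i^u)_i$ is shift invariant, so $\E g_i^u(t)=u$ and $\Lambda^u_i(t)=o(|i|)$ almost surely. By \eqref{mono}, the latter holds for all admissible data. In particular, the gaps never vanish all at once.

\subsection{Heights and the walk}
Choose $S$ with $\nabla S_i=Z_i$. A \emph{height} of a solution is a function $h(t,i)$ with
\[
\nabla h(t,i)=x_i(t),\qquad \dd h(t,i)=\dd S_i(t)-\dd\Lambda_i(t).
\]
Then $\Delta h=g\ge0$. We say that $h$ is \emph{centred at $i$} if $S_i\equiv0$. Differences of heights do not depend on the common centring. Adding an affine function of $i$ to a height gives the height of another solution. We also consider solutions started at positive times, always with the same noise.

The \emph{walk of $h$} from $(t,i)$ runs backwards in time. It stays at a bond $j$ until it meets a time at which $g_j=0$, and then jumps to $j\pm1$ by a fair coin. Several jumps may occur at one instant. Let $X(s)$ be the position after the jumps made at times in $(s,t]$, and write $\bP,\bE$ for the law of the coins. There is no explosion: otherwise, by recurrence, all gaps would vanish at the explosion time. The walk is a Markov chain and a martingale. When several independent walks jump at the same instant, we perform their jumps one at a time, so that they cannot cross without meeting.

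A \emph{box} is a set $\cB_r(t,i)=[(t-r^2)^+,t]\times\{j:|j-i|\le r\}$. Its \emph{boundary} consists of its bottom and its two sides.

\begin{lemma}\label{lsub}
Let $X$ be the walk of $h$, and let $h'$ be another height.
\begin{itemize}
\item[(a)] As $s$ decreases, $(h'-h)(s,X(s))$ is a submartingale until $X$ reaches the boundary of a box. Hence $h'-h$ attains its maximum and its minimum over a box on the boundary.
\item[(b)] If the initial gaps of $h$ are at least $u$, then $\bE(X(0)-i)^2\le4\Lambda_i^{u/2}(t)/u$. Consequently, for admissible data, no stopping is needed in (a).
\end{itemize}
\end{lemma}

\begin{proof}
While $X$ waits at $j$, $\Lambda_j$ is constant and $\Lambda'_j$ is monotone, so $h'-h$ increases as $s$ decreases. At a jump, the mean increment is $\frac12\Delta(h'-h)=\frac12g'\ge0$. This proves (a). For the minimum, exchange $h$ and $h'$.

For (b), take $h'(0,j)=h(0,j)-u(j-i)^2/4$. Then $h'-h=-u(j-i)^2/4-(\Lambda'-\Lambda)$, and $0\le\Lambda'-\Lambda\le\Lambda^{u/2}$ by \eqref{mono}. Apply (a) in larger and larger boxes. Differences of heights grow at most quadratically, so Doob's inequality gives the last claim.
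\end{proof}

Fix $s$ and a function $f$ of at most quadratic growth. We call $\psi(t,i)=\bE^{t,i}f(X(s))$, $t\ge s$, a \emph{caloric function}.

\begin{lemma}\label{lconv}
If $f$ is nondecreasing, so is $\psi(t,\cdot)$. If $f$ is convex, then $\psi$ is convex in $i$ and nondecreasing in $t$. In that case, if another solution has $g'\ge g$, its caloric function satisfies $\psi'\le\psi$.
\end{lemma}

\begin{proof}
The first claim follows by letting two walks coalesce. Let $f$ be convex, and run independent walks $X^-,X^0,X^+$ from $i-1,i,i+1$ until two of them meet. The process
\[
(X^+-X^0)\psi(\cdot,X^-)+(X^0-X^-)\psi(\cdot,X^+)-(X^+-X^-)\psi(\cdot,X^0)
\]
is a uniformly integrable martingale, by independence. It vanishes at a meeting, and it is nonnegative at time $s$ otherwise. Its initial value $\Delta\psi(t,i)$ is therefore nonnegative. Monotonicity in $t$ follows from Jensen's inequality.

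Finally, the walk $X'$ jumps only at points where $g=0$, and there $\Delta\psi=0$. Between jumps, $\psi$ decreases as time decreases. So $\psi$ is a supermartingale along $X'$.
\end{proof}

\subsection{A Poincar\'e inequality}
Define
\[
H(t,i;s,j)=\bP^{t,i}(X(s)\ge j),\qquad K=\one\{j\le i\}-H,\qquad m=H(t,i;s,j)-H(t,i-1;s,j).
\]
By Lemma~\ref{lconv} and the martingale property, $m(t,i;s,\cdot)$ is a probability on $\Z$. For a functional $F$ of the noise, $\cD F$ denotes its gradient: replacing $Z_j$ by $Z_j+\eps\varphi$, with $\varphi(0)=0$ and $\dot\varphi\in L^2$, changes $F$ at first order by $\eps\int\cD_{s,j}F\,\dot\varphi(s)\,\dd s$. Put $|\cD F|^2=\sum_j\int(\cD_{s,j}F)^2\dd s$.

\begin{lemma}\label{lpoin}
Almost surely, $\cD\Lambda_i(t)=K(t,i;\cdot,\cdot)$ and $\cD x_i(t)=m(t,i;\cdot,\cdot)$. If $F$ is a finite linear combination of such variables and of integrals $\int f\,\dd Z_j$ with $f\in L^2$ deterministic, then
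\begin{equation}\label{poin}
\|F-\E F\|_p\lesssim\big\|\,|\cD F|\,\big\|_p,\qquad p\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h'$ be driven by $Z_j+\varphi$ in place of $Z_j$. As in Lemma~\ref{lsub}, the process $(h'-h)(s,X(s))+\int_s^t\one\{X(r)\ge j\}\dot\varphi(r)\,\dd r$ is a submartingale. Therefore
\[
\Lambda'_i(t)\ge\Lambda_i(t)+\int_0^tK(t,i;s,j)\dot\varphi(s)\,\dd s .
\]
This holds at every base point, also in finite volume, and $|K|\le1$. So $\Lambda_i(t)$ is convex and Lipschitz along these directions. By the Cameron--Martin theorem it is almost surely differentiable along each of them, with gradient $K$. The formula for $x_i$ follows from \eqref{model}. Since $\sum_jK^2\le\bE|X(s)-i|$, Lemma~\ref{lsub} gives
\begin{equation}\label{gradL}
|\cD\Lambda_i(t)|^2\lesssim t\,\Lambda_i^{u_-/2}(t)^{1/2}.
\end{equation}
Thus the truncations of $F$ lie in the Gaussian Sobolev space \cite[Section 5.7]{Bog}. It suffices to prove \eqref{poin} for $p=2$ and bounded functions in this space. The general case follows in the usual way, by applying it to truncated powers of $F$.

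In case (OU), $Z$ is Gaussian and the covariance of $\dot Z$ is a bounded operator on $L^2$. So \eqref{poin} is the Gaussian Poincar\'e inequality.

In case (M), that inequality bounds $\Var(F\mid v)$, and it remains to treat $G=\E[F\mid v]$. For $L$ large, the transition density of $a$ at time $L$ is uniformly close to $1$. The chain $(a(lL))_l$ then satisfies Dobrushin's uniqueness condition, so its variance is bounded by a constant times the sum of the single-site conditional variances \cite{Wu}. Given this chain, the bridges are independent. Together with the Efron--Stein inequality, this yields
\[
\Var G\lesssim\sum_{j,l}\E\big(G(v^{j,l})-G(v)\big)^2 ,
\]
where $v^{j,l}$ is obtained by resampling $a_j$ on $I_l=((l-1)L,(l+1)L)$ given the rest. The change in $Z_j$ is a Cameron--Martin shift of $B_j$ of bounded norm, with derivative supported in $I_l$. Integrate the derivative along this shift, and apply the Cameron--Martin formula and the Cauchy--Schwarz inequality. This gives
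\[
\big(G(v^{j,l})-G(v)\big)^2\lesssim\E\Big[\int_{I_l}(\cD_{s,j}F)^2\,\dd s\Bigm|v\Big].
\]
Summing over $j$ and $l$ finishes the proof.
\end{proof}

\section{Large-scale regularity}\label{s4}

\subsection{Existence of the pressure}
\begin{proposition}\label{prate}
There is a positive convex function $P$, with $P(u)\le C/u$, such that
\[
\|\Lambda_0^u(t)-P(u)t\|_p\lesssim t^{4/5}
\]
for $t\ge1$ and $p<\infty$, uniformly for $u$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\lambda(t)=\E\Lambda_0^u(t)$. By \eqref{poin} and \eqref{gradL}, $\|\Lambda_0^u(t)-\lambda(t)\|_{4p}\lesssim t^{1/2}\|\Lambda_0^{u/2}(t)\|_p^{1/4}$. Starting from Lemma~\ref{lvirial}, induction on $p$ gives
\begin{equation}\label{conc}
\|\Lambda_0^u(t)\|_p\lesssim t,\qquad\|\Lambda_0^u(t)-\lambda(t)\|_p\lesssim t^{3/4}.
\end{equation}

Let $s\le t$. Compare $h^u$ with the solution $h'$ started at time $s$ from the height $uj^2/2$, both centred at $0$. Then $(h'-h^u)(s,j)=\lambda(s)+F_j$, where $F_j=\Lambda^u_j(s)-\lambda(s)-S_j(s)$. We have $\|F_j\|_p\lesssim t^{3/4}+(t|j|)^{1/2}$. A union bound over $j$ gives
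\[
|F_j|\le A\,\big(t^{3/4}+(t|j|)^{1/2}\big)(t+|j|)^{1/20}\quad\text{for all }j,\qquad\|A\|_p\lesssim1 .
\]
Apply Lemma~\ref{lsub} to the walks of $h^u$ and $h'$ from $(s+t,0)$. Their second moments are $O(t)$ in every $L^p$, by \eqref{conc}. Taking expectations, we get $|\lambda(s+t)-\lambda(t)-\lambda(s)|\lesssim t^{4/5}$. Since $4/5<1$, this approximate additivity implies $|\lambda(t)-P(u)t|\lesssim t^{4/5}$ for some $P(u)\le C/u$.

Lemma~\ref{lsub} gives $\Lambda_0^{u'}(t)\ge\Lambda_0^u(t)-\frac12(u'-u)\bE X(0)^2$, so $P$ is convex. Let $\xi$ be the increment of $Z_1-Z_0$ over $[t,t+L]$. By \eqref{model}, $2(\Lambda^u_0(t+L)-\Lambda^u_0(t))\ge\xi^--g^u_0(t)$. The right side has mean at least $c\sqrt L-u$, which is positive for large $L$. Hence $P(u)>0$.
\end{proof}

In particular, the one-sided derivatives of $P$ are negative. A \emph{parabola of curvature $u$} is a function
\[
Q(t,j)=\alpha+\beta j+uj^2/2-P(u)t .
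\]
Fix a compact interval $I\subset(0,\infty)$. We call $\cB_r(t,i)$ \emph{good} if, for every $u\in I$, the solution started at the bottom of the box from gaps $u$, and centred at $i$, stays within $r^{7/4}$ of a parabola of curvature $u$ on the box. The local times are monotone in $u$ and in time. So Proposition~\ref{prate}, the moment bounds on $S$ and a union bound over a polynomial grid give
\begin{equation}\label{good}
\mathbb P\big(\cB_r(t,i)\text{ is not good}\big)\lesssim r^{-p}\qquad\text{for every }p .
\end{equation}

\subsection{Regular boxes}
Let $\eta>0$ be small, depending on $u_-$ and $u_+$. A box $\cB_k(t,i)$ with $t\ge k^2$ is \emph{regular for $h$} if the following two conditions hold on it, for a common centring.
\begin{itemize}
\item[(R1)] For $u'=u_-/2$ and for $u'=2u_+$, some height is within $\eta k^2$ of a parabola of curvature $u'$.
\item[(R2)] For some $\beta$, $\ h(t-\tau,i+\xi)\ge h(t,i)+\beta\xi+u_-\xi^2/2+P(u_+)\tau-\eta k^2$.
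\end{itemize}

\begin{lemma}\label{lell}
Start the walk at $(t,i)$ and stop it on the boundary of a regular box $\cB_k(t,i)$. The elapsed time $\tau$ and the displacement $\xi$ satisfy $\bE\tau\ge ck^2$ and $\bE\xi^2\ge ck^2$.

More generally, stop the walk at any stopping time before which it visits only points $z$ with $\cB_k(z)$ regular. Then the elapsed time $\tau$ and the number of jumps $\nu$ satisfy
\begin{equation}\label{ell}
\bE\tau\lesssim\bE\nu+k^2,\qquad\bE\nu\lesssim\bE\tau+k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lsub}(a), applied to the heights in (R1), gives
\begin{equation}\label{test}
\tfrac12(u'-u_-)\,\bE\xi^2+\big(P(u')-P(u_+)\big)\bE\tau\ge-3\eta k^2 .
\end{equation}
The choice $u'=2u_+$ gives $\bE\tau\lesssim\bE\xi^2+\eta k^2$, and $u'=u_-/2$ gives $\bE\xi^2\lesssim\bE\tau+\eta k^2$. Since $\tau+\xi^2\ge k^2$, the first claim follows for small $\eta$.

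For \eqref{ell}, cut the path at its successive exits from boxes of radius $k$, and complete the last piece. Given the past, the duration and the number of jumps of each piece both have mean in $[ck^2,k^2]$. Completing the last piece adds at most $k^2$ to each mean.
\end{proof}

\begin{lemma}\label{lmeet}
Suppose that $\cB_k(z)$ is regular for $h$ and for $h'$ for all $z\in\cB_\ell(t,i)$. Start independent walks of $h$ and $h'$ at the same time, at distance $d$, in $\cB_{\ell/2}(t,i)$. The probability that one of them reaches the boundary of $\cB_\ell(t,i)$ before they meet is $\lesssim d/\ell+k^2/\ell^2$.
\end{lemma}

\begin{proof}
Stop both walks when they meet or when one reaches the boundary. Their distance is a martingale in $[0,2\ell]$ with steps $\pm1$. So the total number of jumps has mean at most $2\ell d$. By Chebyshev's inequality, a side is reached with probability $\lesssim d/\ell$. By \eqref{ell}, the bottom is reached with probability $\lesssim(\ell d+k^2)/\ell^2$.
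\end{proof}

\subsection{Flatness on all large scales}
We use the following form of the Evans--Krylov theorem \cite{Wang}. Let $\mathcal G$ be concave, with $\mathcal G(0)=0$ and slopes in $[c,C]$. Then continuous viscosity solutions of $\partial_tf=\mathcal G(\partial_y^2f)$ satisfy an interior parabolic $C^{2,\alpha}$ estimate in terms of $\sup|f|$, with constants depending only on $c$ and $C$.

\begin{proposition}\label{pflat}
For every compact $I\subset(0,\infty)$ there are random radii $R(t,i)\ge1$, with $\sup_{t,i}\|R(t,i)\|_p<\infty$ for all $p$, with the following property. For all $u\in I$ and $r\ge R(t,i)$, the height $h^u$ centred at $i$ is within $Cr^{15/8}$ of a parabola of curvature $u$ on $\cB_r(t,i)$.
\end{proposition}

\begin{proof}
In this proof, let $[u_-,u_+]$ contain a neighbourhood of $I$, and define good boxes using $[u_-/2,2u_+]$. All boxes are based at $(t,i)$ unless stated otherwise.

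\emph{Claim.} There are $\delta\in(0,1/16)$ and $C$ such that the following holds for all large $\ell\le\sqrt t$, with $e=\ell^{-1/8}$. Suppose that $\cB_\ell$ is good, and that on it a height $h$ is within $e\ell^2$ of a parabola $Q$ of curvature $u\in[u_-,u_+]$. Then, on $\cB_{\delta\ell}$, $h$ is within $e(\delta\ell)^2$ of a parabola whose curvature differs from $u$ by at most $Ce$.

We argue by compactness, along a sequence of counterexamples with $\ell\to\infty$. Since $\cB_\ell$ is good, there is a height $h'$ within $\ell^{7/4}=o(e\ell^2)$ of $Q$. Put $f=(h-h')/(e\ell^2)$, so that $|f|\le2$. Let $k=C'\ell\sqrt e=o(\ell)$ with $C'$ large. For $z\in\cB_{\ell/2}$, the box $\cB_k(z)$ is regular for both $h$ and $h'$.

The function $f$ is a submartingale along the walk of $h'$ and a supermartingale along the walk of $h$. Stop the two walks when they meet, and apply Lemma~\ref{lmeet}. On $\cB_{\ell/4}$ this gives
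\[
|f(s,j)-f(s,j')|\lesssim|j-j'|/\ell+o(1).
\]
Running each walk alone and using \eqref{ell}, we then get $|f(s,j)-f(s',j)|\lesssim|s-s'|^{1/2}/\ell+o(1)$ on $\cB_{\ell/8}$. After parabolic rescaling by $\ell$, a subsequence of $f$ converges uniformly on this box to a continuous function $f_\infty$.

We may also assume that $(P(u)-P(u+eq))/e\to\mathcal G(q)$ locally uniformly in $q$. The function $\mathcal G$ is concave, and its slopes lie in a fixed compact subset of $(0,\infty)$. For fixed $q$, goodness provides a height within $o(e\ell^2)$ of any parabola of curvature $u+eq$. By Lemma~\ref{lsub}(a), the function
\[
f_\infty(s,y)-\big(\beta y+qy^2/2+\mathcal G(q)s\big)
\]
attains its maximum and minimum over each rectangle on the parabolic boundary, for all $\beta$ and $q$. So $f_\infty$ is a viscosity solution of $\partial_sf=\mathcal G(\partial_y^2f)$.

By the Evans--Krylov theorem, on the box of radius $\delta$, $f_\infty$ is within $C\delta^{2+\alpha}$ of a constant plus one of these polynomials, with $|q|\le C$. Fix $\delta$ with $C\delta^\alpha\le1/2$. For large $\ell$ the conclusion of the claim then holds with curvature $u+eq$, a contradiction.

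Let $R(t,i)$ be the least integer above a large constant such that $\cB_r$ is good for all $r\ge R(t,i)$. Its moments are bounded by \eqref{good}. For $r\ge\sqrt t$ the proposition is just goodness. For smaller $r$, iterate the claim from $\ell=\sqrt t$, noting that $e(\delta\ell)^2\le(\delta\ell)^{15/8}$. The changes of curvature form a geometric series of sum $O(r^{-1/8})$. So the curvature stays in $[u_-,u_+]$, and can be reset to $u$ at a cost $O(r^{15/8})$.
\end{proof}

\subsection{Consequences for admissible data}
From now on $I=[u_-/2,2u_+]$, and we multiply $R$ by a large constant. Let $h$ have admissible initial data. By \eqref{mono}, the functions $h-h^{u_-}$ and $h^{u_+}-h$ are convex in space and nondecreasing in time. Proposition~\ref{pflat} therefore gives, for $r\ge R(t,i)$,
\begin{align}
&\cB_r(t,i)\text{ is regular for }h,\ \text{ and }\ \Lambda_i(t)-\Lambda_i(t-r^2)\asymp r^2,\qquad\text{if }r^2\le t,\label{reg}\\
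&|x_j(s)-x_i(t)|\lesssim r\ \text{ and }\ \Lambda_i(t)-\Lambda_i(s)\lesssim r^2\qquad\text{for }(s,j)\in\cB_r(t,i).\label{osc}
\end{align}
For the bound on $x$, note that on $\cB_{2r}(t,i)$ the height is convex in space and within $Cr^2$ of a fixed affine function.

\begin{lemma}\label{ltail}
For the walk from $(t,i)$, and all $s\le t$ and $M\ge1$,
\[
\big\|\bE(X(s)-i)^2\big\|_p\lesssim1+t-s,\qquad\big\|\bP(|X(s)-i|\ge M)\big\|_p\lesssim(1+t-s)^2M^{-4}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pflat} to $h^{u_-}$ on dyadic scales. Since $h-h^{u_-}$ is convex, for some $\beta$ and all $\xi\in\Z$,
\[
h(s,i+\xi)\ge h(s,i)+\beta\xi+\tfrac38u_-\xi^2-CR(s,i)^2 .
\]
Start $h'$ at time $s$ from $h(s,i)+\beta\xi+\frac14u_-\xi^2$. Lemma~\ref{lsub} gives $\frac18u_-\bE(X(s)-i)^2\le CR(s,i)^2+\Lambda_i'(t)$, and \eqref{conc} proves the first bound.

Write $N_j=\bE^{t,j}(X(s)-j)^2$. By Lemma~\ref{lconv}, $N_j$ also bounds this second moment for any earlier starting time. Doob's inequality and the Markov property at the first visit to $i\pm M$ give $\bP(|X(s)-i|\ge2M)\le N_i(N_{i+M}+N_{i-M})M^{-4}$.
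\end{proof}

\section{Pressure and hydrodynamics -- Proof of Theorem~\ref{tP}}\label{s5}

The almost sure limit of $\Lambda^u_0(t)/t$ follows from Proposition~\ref{prate} and the Borel--Cantelli lemma.

\subsection{Differentiability}
Fix $u>0$. For $0<|\eps|\le u/2$, let
\[
D^\eps=\frac{P(u)-P(u+\eps)}\eps,\qquad M^\eps=\frac{\Lambda^u-\Lambda^{u+\eps}}\eps,\qquad\gamma^\eps=\frac{g^{u+\eps}-g^u}\eps=1+\Delta M^\eps .
\]
By \eqref{mono}, $\gamma^\eps\ge0$ and $M^\eps$ is nondecreasing in time. Convexity in $u$ and Lemma~\ref{lvirial} give $\E M_0^\eps(t)\lesssim t$, uniformly in $\eps$. Since $P$ is convex, it suffices to show that the limits $D^\pm$ of $D^\eps$ as $\eps\to0^\pm$ agree. The idea is that both limits describe the same backward walk. Let $U$ be uniform on $[0,T]$ and independent of the noise, with $T\ge1$.

\smallskip\noindent\textbf{Step 1: $\|\gamma_0^\eps(U)\|_{3/2}\lesssim1$, uniformly in $\eps$ and $T$.}
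Let $\delta_i=\nabla M_i^\eps$, so that $\delta_1-\delta_0=\gamma_0^\eps-1$. By shift invariance,
\[
0\le\E\,\delta_0(t)^2=2\,\E\int_0^t(\delta_0-\delta_1)\,\dd M_0^\eps=2\,\E\int_0^t(1-\gamma_0^\eps)\,\dd M_0^\eps .
\]
Hence $\E\int_0^t\gamma_0^\eps\,\dd M_0^\eps\lesssim t$.

Let $w(s)$ be the waiting time after $s$ until $g_0^{2u}$ vanishes. By \eqref{reg}, all its moments are bounded uniformly in $s$. At time $s+w(s)$ we have $\gamma_0^\eps=0$. Moreover $\dd\gamma_0^\eps\ge-2\,\dd M_0^\eps$, because $M_{\pm1}^\eps$ are nondecreasing. Therefore
\[
\gamma_0^\eps(s)^2\le4\int_s^{s+w(s)}\gamma_0^\eps\,\dd M_0^\eps .
\]
It follows that $\E[\gamma_0^\eps(U)^2;\,w(U)\le L]\lesssim L^2$ for $L\ge1$. H\"older's inequality and a sum over dyadic $L$ prove the claim.

\smallskip\noindent\textbf{Step 2: two-sided bounds.}
Fix an integer $L\ge1$. Let $V$ be independent and uniform on $[1,2]$, and put $t=U+LV$. For the walk $X^\eps$ of $h^{u+\eps}$ from $(t,0)$, define
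\[
G_L^\eps(j)=\bE(X^\eps(U)-j)^+-(-j)^+,
\]
and likewise for $\eps=0$. Then $\bE f(X^\eps(U))-f(0)=\sum_jG_L^\eps(j)\Delta f(j)$ for $f$ of quadratic growth. Apply Lemma~\ref{lsub} to $(h^{u+\eps}-h^u)/\eps=j^2/2+M^\eps$ and to both walks. It shows that
\begin{equation}\label{between}
M_0^\eps(t)-M_0^\eps(U)\quad\text{lies between}\quad\sum_jG_L^\eps(j)\gamma_j^\eps(U)\quad\text{and}\quad\sum_jG_L^0(j)\gamma_j^\eps(U).
\end{equation}
The mean of the left side tends to $\frac32LD^\eps$ as $T\to\infty$. Lemma~\ref{ltail} gives
\begin{equation}\label{Gtail}
\|G_L^\eps(j)\|_p\lesssim L^{1/2}\wedge L^2|j|^{-3},\qquad\|\nabla G_L^\eps(j)\|_p\lesssim1\wedge L^2|j|^{-4}.
\end{equation}

\smallskip\noindent\textbf{Step 3: $\lim_{\eps\to0}\limsup_{T\to\infty}\E|G_L^\eps(j)-G_L^0(j)|=0$.}
By Lemma~\ref{lconv}, the difference has a fixed sign, so only its mean matters. By \eqref{Gtail}, it suffices to treat $\E[K^\eps(t,0;U,l)-K^0(t,0;U,l)]$ for each $l$.

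Given $t$, the time $U$ is uniform on $[t-2L,t-L]$, outside an event of probability $O(L/T)$. Put $F^\eps=\Lambda_0^{u+\eps}(t)-\Lambda_0^{u+\eps}(t-2L)$. For fixed $t\ge2L$, Lemma~\ref{lpoin} and Gaussian integration by parts give
\[
\E\int_{t-2L}^{t-L}(K^\eps-K^0)(t,0;s,l)\,\dd s=\frac1{\sqrt{2\theta}}\,\E\Big[(F^\eps-F^0)\big(B_l(t-L)-B_l(t-2L)\big)\Big].
\]
On average over $t$, we have $\E|F^\eps-F^0|\lesssim|\eps|L$. By \eqref{osc}, $F^\eps$ is bounded in $L^4$, uniformly in $t$ and $\eps$. So the average of the right side tends to zero with $\eps$, as required.

Combining Steps 1--3 with \eqref{Gtail} and H\"older's inequality, we obtain
\begin{equation}\label{almost}
\lim_{\eps\to0}\limsup_{T\to\infty}\Big|\tfrac32LD^\eps-\E\sum_jG_L^0(j)\gamma_j^\eps(U)\Big|=0 .
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.}
Restrict $\eps$ to a sequence of each sign tending to zero. Let $T\to\infty$ along a subsequence such that the countable family $(G_L^0(j),\gamma_j^\eps(U))_{L,j,\eps}$ converges in law, to $(G_L(j),\gamma_j^\eps)$. The bounds of Step 1 and \eqref{Gtail} persist, and the expectations in \eqref{almost} converge.

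The array $(\gamma_j^\eps)$ is stationary in $j$. Let $\mathcal I$ be its invariant $\sigma$-field. By Proposition~\ref{pflat} and convexity, $r^{-1}\sum_{0\le j<r}g_j^{u'}(s)\to u'$ in probability as $r\to\infty$, uniformly in $s$. Hence $\E[\gamma_0^\eps\mid\mathcal I]=1$.

Let $\gamma_0^\pm$ be weak limit points of $\gamma_0^\eps$ in $L^{3/2}$ as $\eps\to0^\pm$, and let $\gamma_j^\pm$ be their shifts. Then $\E[\gamma_0^\pm\mid\mathcal I]=1$, and \eqref{almost} becomes
\[
\tfrac32L\,(D^+-D^-)=\E\sum_jG_L(j)(\gamma_j^+-\gamma_j^-).
\]
By the ergodic theorem, the partial sums of $\gamma^+-\gamma^-$ from $0$ to $j$ have $L^{3/2}$ norm $o(|j|)$. Summation by parts and \eqref{Gtail} bound the right side by $\sum_jo(|j|)(1\wedge L^2|j|^{-4})=o(L)$. Letting $L\to\infty$ gives $D^+=D^-$. \qed

\subsection{The hydrodynamic limit}\label{s52}
From now on, let $k=n^{1/100}$ and
\[
\Omega_n=\big\{R(t,i)\le k/2\ \text{ for all integers }0\le t\le n^3,\ |i|\le n^3\big\}.
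\]
Then $\mathbb P(\Omega_n^c)\lesssim n^{-p}$ for all $p$, so $\Omega_n$ holds eventually, almost surely. This event does not depend on the initial data. By inclusion of boxes, on $\Omega_n$ the statements of Proposition~\ref{pflat}, \eqref{reg} and \eqref{osc} hold for $r\ge k$ at all real times in this region.

Centre all heights at $0$ and normalize $h^n(0,0)=0$. On $\Omega_n$, the rescaled flat heights $n^{-2}h^u(n^2t,ny)$ converge locally uniformly to parabolas, uniformly in $u\in I$. By \eqref{mono}, the functions $n^{-2}h^n(n^2t,ny)$ are then precompact, and every limit $\mathsf h$ satisfies
\[
u_-\le\partial_y^2\mathsf h\le u_+,\qquad-P(u_-)\le\partial_t\mathsf h\le-P(u_+).
\]
By Lemma~\ref{lsub}(a), $\mathsf h$ obeys the comparison principle with all parabolas of curvature in $I$. In view of the bounds above, it is a viscosity solution of \eqref{pde}, with $P$ extended affinely outside $I$. By the Evans--Krylov theorem it is locally $C^{2,\alpha}$ for $t>0$.

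The difference of two solutions is bounded on bounded time intervals, and solves a linear uniformly parabolic equation. So it vanishes. Finally, convexity turns convergence of the heights into locally uniform convergence of their gradients. \qed

\section{Kernel estimates}\label{s6}

Fix $T$, on which constants may now depend. Throughout this section the noise lies in $\Omega_n$, the initial data are admissible, and the starting points satisfy $t\le Tn^2$ and $|i|\le Tn$.

\subsection{A H\"older estimate}
\begin{lemma}\label{lholder}
There is $\delta>0$ with the following property. Let $\ell\ge\delta^{-2}$, and suppose that $\cB_r(z)$ is regular for all $z\in\cB_\ell$ and $\delta\ell\le r\le\ell$. Then every function $\psi$ that is caloric on $\cB_\ell$ and convex in space satisfies
\[
\osc_{\cB_{\delta\ell}}\nabla\psi\le(1-\delta)\osc_{\cB_\ell}\nabla\psi .
\]
\end{lemma}

\begin{proof}
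Take counterexamples with $\delta\to0$. Subtracting an affine function and multiplying by a constant, assume that $\nabla\psi$ has infimum $0$ and supremum $1$ on $\cB_\ell$, and that $\psi$ vanishes at the base point. Move this point to the origin and consider $\ell^{-1}\psi(\ell^2t,\ell y)$.

These functions are $1$-Lipschitz in $y$. By the martingale property and \eqref{ell} at scale $\delta\ell$, they are asymptotically equicontinuous in $t$ on $[-\frac12,0]\times[-\frac34,\frac34]$. A limit $\Psi$ is convex in $y$, has slopes in $[0,1]$, and is nondecreasing in $t$. The slope comes within $\delta$ of both $0$ and $1$ in a box shrinking to the origin. By convexity, $\Psi(0,y)=y^+$.

By Lemma~\ref{lell}, the value of $\Psi$ at the base point of any box of radius $\rho$ in this domain is an average of its boundary values. The averaging law satisfies $\bE\xi=0$, $\bE\tau\ge c\rho^2$ and $\bE\xi^2\ge c\rho^2$.

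On the box of radius $\frac14$ based at $(0,-\frac12)$ we have $\Psi\le0$, with equality at the base point. So $\Psi(t_1,y_1)=0$ for some $t_1<0$ and $y_1\le-\frac14$. By monotonicity in both variables, $\Psi\ge0$ for $t\ge t_1$ and $y\ge-\frac14$. The same argument for $\Psi-y$ at $(0,\frac12)$ gives $\Psi\ge y$ for $t\ge t_2$ and $y\le\frac14$, with $t_2<0$. Thus $\Psi\ge y^+$ on a small box based at the origin. Hence $0=\Psi(0,0)\ge\bE\xi^+>0$, a contradiction.
\end{proof}

Write $m_z(s,j)=m(z;s,j)$ for $z=(t,i)$.

\begin{proposition}\label{pkernel}
There is $\alpha\in(0,1)$ such that, for $\tau=t-s\ge k^4$,
\begin{equation}\label{BV}
\max_jm_z(s,j)\le\sum_j|\nabla_jm_z(s,j)|\lesssim\tau^{-1/2}.
\end{equation}
Moreover, if $z'\in\cB_r(z)$ with $r\ge k^4$ and $8r^2\le\tau$, then
\begin{equation}\label{L2}
\sum_j\big(m_z(s,j)-m_{z'}(s,j)\big)^2\lesssim(r/\sqrt\tau)^\alpha\,\tau^{-1/2}.
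\end{equation}
\end{proposition}

\begin{proof}
We have $m_z(s,j)-m_z(s,j+1)=\bP^{t,i}(X(s)=j)-\bP^{t,i-1}(X(s)=j)$. So the sum in \eqref{BV} is at most twice the probability that two walks from adjacent bonds fail to meet. Apply Lemma~\ref{lmeet} with $d=1$ and $\ell=\sqrt{\tau/2}$.

The caloric function $\psi^j(z)=\bE^z(X(s)-j)^+$ is convex in space, and $\nabla\psi^j(z)=\sum_{l>j}m_z(s,l)\in[0,1]$. Iterating Lemma~\ref{lholder} from $\ell=\sqrt{\tau/2}$ down to $r$ gives
\[
\sup_j\Big|\sum_{l>j}\big(m_z(s,l)-m_{z'}(s,l)\big)\Big|\lesssim(r/\sqrt\tau)^\alpha .
\]
Summation by parts and \eqref{BV} yield \eqref{L2}.
\end{proof}

\subsection{Convergence of the kernels}
\begin{proposition}\label{pconv}
Assume \eqref{profile}. Let $(t_n/n^2,i_n/n,s_n/n^2)\to(t,y,s)$ with $0\le s<t$. Along any sequence of noises in $\Omega_n$,
\[
n\,m(t_n,i_n;s_n,\lfloor n\,\cdot\,\rfloor)\to\pp(t,y;s,\cdot),\qquad K(t_n,i_n;s_n,\lfloor n\,\cdot\,\rfloor)\to\qq(t,y;s,\cdot)
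\]
in $L^1(\R)$ and in $L^2(\R)$.
\end{proposition}

\begin{proof}
We first identify the limit of the rescaled walk. On macroscopic times bounded away from zero, it is tight by \eqref{ell} and Aldous' criterion. Cut it at its successive exits from boxes of radius $\eps n$, within a compact subset of $\{t>0\}$.

By Section~\ref{s52}, on each such box $h$ is within $(C\eps^{2+\alpha}+o(1))n^2$ of a parabola whose curvature is the local value $u$ of the profile. Compare $h$ with the flat heights of curvature $u\pm\kappa$, as in \eqref{test}. This gives
\[
\big|\tfrac12\bE\xi^2-D(u)\,\bE\tau\big|\le\big(\omega(\kappa)+C\eps^\alpha/\kappa+o(1)\big)\eps^2n^2,
\]
where $\omega$ is the modulus of continuity of $D$ on $I$. By Lemma~\ref{lell}, the mean number of pieces is $O(\eps^{-2})$. Let $n\to\infty$, then $\eps\to0$, then $\kappa\to0$. Taylor's formula shows that every limit solves the martingale problem for $D(u(t-r,\cdot))\partial_y^2$, where $r$ is the elapsed time. The coefficient is continuous and elliptic, so this problem has a unique solution $\mathsf X$ \cite{SV}.

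By Lemma~\ref{lsub}(b) and Proposition~\ref{pflat},
\begin{equation}\label{second}
\bE^{t',j}(X(0)-j)^2\lesssim t'+k^2
\end{equation}
for all $(t',j)$ in the region defining $\Omega_n$. This extends the convergence to $s=0$, and makes $|X(s_n)|/n$ uniformly integrable.

Let $\Phi$ be smooth and convex, with $\Phi''$ of compact support. The rescaled caloric function with data $n\Phi(\cdot/n)$ converges to $f(t,y)=\bE^{t,y}\Phi(\mathsf X_s)$, where $\mathsf X_s$ denotes the position at time $s$. We have
\begin{equation}\label{dual}
\partial_yf(t,y)=\int\pp(t,y;s,z)\Phi'(z)\,\dd z .
\end{equation}
For a smooth coefficient, this follows by differentiating $\partial_tf=D\,\partial_y^2f$. In general it follows by approximation, using the Gaussian bounds and H\"older continuity of $\pp$ \cite{Aronson}.

By Lemma~\ref{lconv} the caloric functions are convex in space, so their gradients converge too. The gradient equals $\sum_jm(j)\Phi'(j/n)+o(1)$. Hence the rescaled probabilities $m$ converge weakly to $\pp(t,y;s,z)\,\dd z$. By \eqref{BV} their densities are bounded in $L^\infty$ and in variation, so they converge in $L^1$ and in $L^2$.

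Integrating \eqref{dual} in $y$ identifies the limit of $H$ with $\int_{-\infty}^y\pp\,\dd y'$. So $K\to\qq$ almost everywhere, and \eqref{second} gives the domination $|K|\lesssim1\wedge n^2(j-i)^{-2}$.
\end{proof}

\section{Joint fluctuations -- Proofs of Theorems~\ref{tmain} and~\ref{trandom}}\label{s7}

We prove tightness of each field and then identify the limit. A bar denotes centring, and we write $x(z)=x_i(t)$ and $\Lambda(z)=\Lambda_i(t)$ for $z=(t,i)$.

\subsection{Tightness of the collision time}
Let $z'=(t',i')\in\cB_r(z)$ with $1\le r\lesssim n$. The function $\psi^j$ above is $1$-Lipschitz in space. So, for $s\le t'$,
\[
|\psi^j(z)-\psi^j(z')|\le r+\bE^z|X(t')-i| .
\]
Now $\psi^j=\sum_{l>j}H(\cdot\,;s,l)$, and $H$ is monotone in $l$. Summation by parts gives
\[
\sum_j\big(K(z;s,j)-K(z';s,j)\big)^2\lesssim r+\bE^z|X(t')-i| .
\]
For $s>t'$, the same quantity bounds $\sum_jK(z;s,j)^2$. By Lemma~\ref{ltail} and \eqref{poin},
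\[
\|\bar\Lambda(z)-\bar\Lambda(z')\|_p\lesssim n^{3/2}(r/n)^{1/2}.
\]
By \eqref{osc}, increments over unit times have bounded moments. The Kolmogorov--Chentsov criterion gives tightness of $\Gamma^n$.

\subsection{Tightness of the tagged particle}
Let $z'\in\cB_r(z)$ with $k^4\le r\lesssim n$. On $\Omega_n$, use $\sum_jm^2\le1$ for $\tau\le k^4$, then \eqref{BV} for $\tau\le8r^2$, and \eqref{L2} beyond. This gives
\[
|\cD(x(z)-x(z'))|^2\lesssim k^4+r+\int_{r^2}^{Cn^2}(r/\sqrt\tau)^\alpha\tau^{-1/2}\,\dd\tau\lesssim n\,(r/n)^\alpha .
\]
Off $\Omega_n$ the left side is $O(n^2)$, which is negligible. Thus \eqref{poin} yields
\begin{equation}\label{KC}
\|\bar x(z)-\bar x(z')\|_p\lesssim n^{1/2}(r/n)^{\alpha/2}.
\end{equation}
By \eqref{osc}, the oscillation of $x$ on boxes of radius $k^4$ is $O(k^4)=o(\sqrt n)$, uniformly on $\Omega_n$ and also in mean. The Kolmogorov--Chentsov criterion, applied on a grid of this mesh, gives tightness of $Y^n$.

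Both fields vanish at $t=0$, so these estimates also bound all their moments. The bounds are uniform in the label, because the class of admissible data is shift invariant.

\subsection{Convergence of finite-dimensional distributions}
For $f\in C_c^\infty((0,\infty)\times\R)$, let
\[
\mathcal W^n(f)=n^{-3/2}\sum_j\int f(s/n^2,j/n)\,\dd Z_j(s).
\]
This is a sum of $O(n)$ independent centred variables, each with fourth moment $O(n^{-2})$. The covariance of $v$ is integrable, so the variance of the sum tends to $\sigma^2\|f\|_{L^2}^2$. By Lyapunov's theorem, the variables $\mathcal W^n(f)$ converge jointly to $\sigma\mathcal W(f)$.

By Lemma~\ref{lpoin},
\[
\E\big(Y^n(t,y)-\mathcal W^n(f)\big)^2\lesssim\E\iint\big|n\,m(n^2t,\lfloor ny\rfloor;n^2s,\lfloor nz\rfloor)-f(s,z)\big|^2\dd z\,\dd s+o(1),
\]
where $m$ and $\pp$ are set to zero for $s\ge t$. By Proposition~\ref{pconv} and the domination \eqref{BV}, the right side tends to $\|\pp(t,y;\cdot,\cdot)-f\|_{L^2}^2$. The same argument applies to $\Gamma^n$, with $K$ and $\qq$. There the domination comes from $\sum_jK^2\le\bE|X(s)-i|$ and Lemma~\ref{ltail}. Letting $f$ approach the kernels in $L^2$ completes the proof of Theorem~\ref{tmain}. \qed

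\subsection{Random initial data}
Let $x(0)$ and $\tilde x(0)=x(0)+\varphi$ be admissible. Then so is $x(0)+\lambda\varphi$ for $\lambda\in[0,1]$. Let $\nabla\Phi=\varphi$. By Lemma~\ref{lsub}, the corresponding height at $(t,i)$ is concave in $\lambda$, with supergradient $\bE\Phi(X^\lambda(0))$. Integrating in $\lambda$ gives
\begin{equation}\label{response}
\begin{split}
\tilde x_i(t)-x_i(t)&=\int_0^1\sum_jm^\lambda(t,i;0,j)\varphi_j\,\dd\lambda,\\
\tilde\Lambda_i(t)-\Lambda_i(t)&=\int_0^1\sum_jK^\lambda(t,i;0,j)\varphi_j\,\dd\lambda .
\end{split}
\end{equation}

On $\Omega_n$ we have
\begin{equation}\label{first}
\sum_jm^\lambda(t,i;0,j)\,|j-i|\lesssim M:=k+\sqrt t .
\end{equation}
Indeed, let $\psi$ be the caloric function with data $((j-i)^+)^2$. By convexity and \eqref{second}, $\nabla\psi(t,i)\le\psi(t,i+M)/M\lesssim M$. This handles $j>i$, and the case $j<i$ is symmetric.

By Skorokhod's representation theorem along subsequences, we may assume that $\zeta^n\to\zeta$ locally uniformly and that $|\zeta^n(y)|\le C(1+|y|)^{3/4}$. Take $\varphi_j=\sqrt n\,\zeta^n(j/n)$. All the interpolated data satisfy \eqref{profile}. Proposition~\ref{pconv}, \eqref{second} and \eqref{first} show that the two rescaled differences in \eqref{response} converge to $\int\pp\zeta$ and $\int\qq\zeta$. This holds along every convergent sequence of space-time points. When the limiting time is $0$, the limits are $\zeta(y)$ and $0$, by \eqref{first} and \eqref{second}. So the convergence is locally uniform, and Theorem~\ref{trandom} follows from Theorem~\ref{tmain}. \qed

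\subsection{The current}
Apply \eqref{response} with $\varphi_j=g_j^n(0)$. The new initial configuration is the shift of the old one, so $\E\tilde x_i(t)=\E x_{i+1}(t)$. The bounded functions $g^n_{\lfloor n\cdot\rfloor}(0)$ converge weakly to $u_0$, and the kernels converge in $L^1$. Hence
\begin{equation}\label{meangap}
\E g^n_{\lfloor ny\rfloor}(n^2t)\longrightarrow\int\pp(t,y;0,z)u_0(z)\,\dd z=u(t,y),
\end{equation}
locally uniformly on $\{t>0\}$. The last equality follows from Theorem~\ref{tP}, since both sides are continuous. Also $u_-\le\E g_i\le u_+$ at all times, by \eqref{mono}.

Let $N(t)=\max\{i:x_i(n^2t)\le na\}$, and define $\hat N(t)$ in the same way from $\E x_i$. Then $J_a^n(t)=N(0)-N(t)$ and $\hat N(t)/n\to y_a(t)$. If $N-\hat N\ge l\ge1$, then $\bar x_{\hat N+l}\le-(l-1)u_-$, and similarly on the other side. So $n^{-1/2}(N-\hat N)$ has bounded moments.

By \eqref{meangap} and the tightness of $Y^n$,
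\[
n^{-1/2}\big(N(t)-\hat N(t)\big)=-\frac{Y^n(t,y_a(t))}{u(t,y_a(t))}+o(1)
\]
in probability, uniformly on compact subsets of $(0,\infty)$. Near $t=0$ both sides are uniformly small, because $Y^n(0,\cdot)=0$ and $\E g_i\ge u_-$. Uniform integrability gives $\E N-\hat N=o(\sqrt n)$, locally uniformly. This proves Corollary~\ref{ccurrent}. \qed

\subsection{Computation of the covariances}
In Corollary~\ref{ckoll}, apply Theorem~\ref{trandom} around the flat solution, for which $\E x_0^u(t)=0$. By Donsker's theorem and Doob's inequality, its hypotheses hold with $\zeta$ a two-sided Brownian motion of variance $c$. The kernel $\pp$ is Gaussian with variance $2D(t-s)$. The dynamical noise contributes
\[
\sigma^2\int_0^{t\wedge t'}\frac{\dd s}{\sqrt{4\pi D(t+t'-2s)}}=\frac{\sigma^2}{\sqrt{4\pi D}}\Big(\sqrt{t+t'}-\sqrt{|t-t'|}\Big).
\]
Let $A,A'$ be independent centred normal variables with variances $2Dt$ and $2Dt'$. The initial data contribute $\frac c2\,\E(|A|+|A'|-|A-A'|)$, which is the second term of \eqref{cov}. The asymptotics for $c=0$ follow from the convergence of moments.

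Let $c=\sigma^2/(2D)$. Then \eqref{cov} is the covariance of an fBM of index $1/4$. Denote the limit fields by $\tilde Y$ and $\tilde\Gamma$. The field $\partial_y\tilde Y$ is stationary, and its covariance at a fixed point and time lag $s$ is $c\,(4\pi D|s|)^{-1/2}$. Since $\tilde\Gamma(t,0)=-D\int_0^t\partial_y\tilde Y(s,0)\,\dd s$, this process has stationary increments and variance
\[
2cD^2\int_0^t\frac{t-s}{\sqrt{4\pi Ds}}\,\dd s=\frac23\,\sigma^2\sqrt{\frac D\pi}\;t^{3/2}.
\]
Finally, $\pp(t,0;s,\cdot)$ is even and $\qq(t,0;s,\cdot)$ is odd. The even and odd parts of $(\mathcal W,\zeta)$ are independent, and so are the two processes. \qed

\end{document}
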